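# Exact Sampling of Multi-Server Queues Faster Than Their Relaxation Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that samples without bias from the steady state of the first-come-first-served $GI/GI/c$ queue. For light-tailed input and traffic intensity $\rho\ge1/2$, its expected running time is $c\min\{c,(1-\rho)^{-1}\}$ times a power of $\log(c/(1-\rho))$. The cost is therefore polynomial in the number of servers and only polylogarithmic in $1/(1-\rho)$. In contrast, the queue needs order $(1-\rho)^{-2}$ arrivals to approach equilibrium, so no method that follows it customer by customer until coalescence can achieve this. The inter-arrival and service laws are general, with densities of bounded variation and computable truncated transforms. Heavy tails with sufficiently many moments are also covered, at an additional cost that is a small power of $c/(1-\rho)$.

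## 1 Introduction

Exact (or perfect) simulation produces samples from a steady-state distribution with no initialization bias. Its main tools are Coupling From The Past (CFTP) [16] and the dominated version of CFTP [13], which applies to unbounded state spaces.

For the single-server queue, Ensor and Glynn [9] sampled the stationary waiting time under light tails. Blanchet and Wallwater [6] allowed heavy tails and simulated the stationary queue backwards in time, so that it can serve as a dominating process. The multi-server queue is a principal application. It was treated for Poisson arrivals in [17] and [7], and for renewal arrivals in [3] and [5]. The last three papers obtain a finite expected running time. To our knowledge, no published bound shows that this time is polynomial in the number of servers.

The dependence on the load is a second difficulty. The heavy-traffic analysis in [6] gives a cost between $(1-\rho)^{-2}$ and $(1-\rho)^{-3}$ for one server, and takes the relaxation time $(1-\rho)^{-2}$ as its benchmark. This benchmark is a real obstacle for CFTP, as Section 5 shows.

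Our contribution is an exact sampler that overcomes both difficulties (Theorem 2). For light-tailed input, and up to logarithmic factors, its cost is:

- $1$ for any fixed number of servers, and in particular for the single-server queue;
- $c$ at a fixed load, which is the size of the output;
- $c^{3/2}$ in the Halfin–Whitt regime, where $1-\rho$ is of order $c^{-1/2}$;
- at most $c^2$ in every regime.

We now describe the problem mathematically. Let $(A_n)$ and $(S_n)$ be independent IID sequences, distributed as positive random variables $A$ and $S$ with mean one. Fix $c\ge1$ and $\rho\in[1/2,1)$, and put $\lambda=c\rho$. Customer $n\geq 0$ arrives at time $t_n$ and requires service $S_n$, where $t_0=0$ and $t_{n+1}-t_n=T_n=A_n/\lambda$. The workloads of the servers seen by this customer, sorted increasingly, satisfy
$$W_{n+1}=\operatorname{sort}\big((W_n+S_ne_1-T_n\mathbf 1)^+\big).\tag{1.1}$$
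This chain has a unique stationary law $\pi$ (see [14] and [1, Ch. XII]). Our aim is to sample from $\pi$.

Our strategy has three parts. First, the chain can regenerate within about $c^2$ arrivals, without the system ever emptying. Second, while the queue is long, a large number of customers can be skipped exactly. Third, a change of measure picks a uniform point of a length-biased regenerative cycle without generating the many short cycles.

Several ingredients come from earlier work. Exact sampling through regeneration and Bernoulli factories goes back to [2]. The versions in [10] and [15] discuss the infinite expected running time that arises when cycles are selected by plain rejection. Coalescing blocks are used as regenerations in [18], and changes of measure built from Lyapunov functions in [4]. Mixtures of exponential tilts and large jumps appear in [6]. Fast generation of IID sums by squeezing their density is due to Devroye [8]. Our pathwise derivative is the one used in perturbation analysis [11].

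Section 2 gives the high-level construction and the main result. Section 3 explains how to skip customers. Section 4 implements the construction and proves the theorem. Section 5 compares the cost with the relaxation time. The regeneration estimate is proved in the appendix.

## 2 Construction of $\pi$ via weighted cycles

### 2.1 Assumptions and notation

We assume throughout that $A$ and $S$ have densities of bounded variation and finite fifth moments. Such densities are bounded, and are bounded away from zero on some interval.

Put $\varepsilon=1-\rho$ and $\gamma=\min\{c,1/\varepsilon\}$. The letters $K$ and $\kappa$ denote large and small positive constants that depend only on the laws of $A$ and $S$. The letter $C$ denotes absolute constants. All three may change from line to line.

We choose an integer $L\ge L_0$ such that, with $Q=cL/\varepsilon$,
$$E[A;A>L]+E[S;S>L]+e^{-L/2}\le\delta:=Q^{-B}.\tag{2.1}$$
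A quantity is *polynomial* if it is at most $KQ^C$, and *negligible* if it is at most $KQ^C\delta^{1/2}$. None of the exponents $C$ below depends on $B$. We take the absolute constant $B$ large compared with all of them, and then take $L_0$ large depending on the two laws. In particular, polynomial quantities are smaller than $1/\delta$, and negligible ones are smaller than each bound $\kappa L^{-C}$ that we use.

Write $|x|$ for the sum of the coordinates of $x$ and $\|x\|$ for its Euclidean norm. Let $\Pi$ be the transition kernel of (1.1), and $\Phi_n(x)$ the value of $W_n$ when $W_0=x$. The map $\Phi_n$ is nondecreasing in $x$ and in the service times, and nonincreasing in the inter-arrival times. Also $\Phi_n(x+u\mathbf 1)\le\Phi_n(x)+u\mathbf 1$ for $u\ge0$.

Call $x$ *regular* if $\max x-\min x\le L$. Regularity is preserved as long as service times are at most $L$.

Let $V_n=|W_n|$, $\xi_n=S_n-A_n/\rho$ and $Z_n=\xi_0+\dots+\xi_{n-1}$. Note that $\xi_n\le S_n-A_n-\varepsilon A_n$ and $E\xi_n\in[-2\varepsilon,-\varepsilon]$. If $J_n$ is the total idle time of the servers in $[0,t_n]$, then
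$$V_n=V_0+Z_n+J_n.\tag{2.2}$$
Idleness between arrivals $m-1$ and $m$ forces $W_m(1)=0$. Hence
$$V_n\le\max\Big\{V_0+Z_n,\ \max_{1\le m\le n:\,W_m(1)=0}(V_m+Z_n-Z_m)\Big\}.\tag{2.3}$$
When $W_m(1)=0$ nobody is waiting, so each workload is the remainder of one job or of an initial workload.

To *sample* a measure $\mu$ of mass $|\mu|\le1$ means to run a routine that returns a point of a set $F$ with probability $\mu(F)$, and otherwise fails.

### 2.2 Cycles and the high-level procedure

Put $z=L^{20}$, and call $x$ *low* if $\max x\le z$. An *attempt* is a block of $N$ customers started from a low state. It *succeeds* if its input is clean and $\Phi_N(0)=\Phi_N(z\mathbf 1)$. The length $N$ and the word "clean" are specified in Section 4.1.

By monotonicity, a successful attempt ends at $\Phi_N(0)$ whatever its starting state. Let $\alpha$ be the law of $\Phi_N(0)$ given success.

A *cycle* starts from $\alpha$ and processes customers in blocks. The length of each block is fixed before its input is drawn. The cycle ends with the first successful attempt, after $\tau$ customers in all. Put
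$$\nu=E\sum_{n<\tau}\delta_{W_n}.$$
If $E\tau<\infty$, then $W_0$ and $W_\tau$ both have law $\alpha$. Telescoping over the blocks gives $\nu\Pi=\nu$, so $\pi=\nu/|\nu|$.

We group the blocks into *steps*. A step starts from a *position* $p$, which consists of a state and a mode, fast or slow. Cycles start in fast mode. Let $\mathcal K(p,\cdot)$ be the law of the next position, on the event that the cycle continues. Let $\mathcal O(p,\cdot)$ be the expected occupation measure of the chain during the step. Then $\nu=\sum_{k\ge0}\alpha\mathcal K^k\mathcal O$.

We will construct a weight $h\ge1$, bounded on the support of $\alpha$, such that for some $\sigma_0>0$
$$\mathcal Kh(p)+|\mathcal O(p,\cdot)|\le(1-\sigma_0)h(p).\tag{2.4}$$
This implies $E\tau\le\alpha(h)<\infty$. Let $\beta>0$ be a constant with $\beta\alpha(h)\le1$.

> **Procedure 1.** Repeat the following *pass* until there is an output.
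>
> **Step 1.** Sample $p$ from $\beta\,\alpha(dp)h(p)$. On failure, end the pass.
>
> **Step 2.** Do one of three things. Move to $p'$ with law $\mathcal K(p,dp')h(p')/h(p)$ and repeat Step 2; or output $w$ with law $\mathcal O(p,dw)/h(p)$; or, with the remaining probability, end the pass.

**Proposition 1.** *Under (2.4), each pass terminates and produces an output with law $\beta\nu$. Hence Procedure 1 returns a sample from $\pi$ after $1/(\beta|\nu|)$ passes on average.*

*Proof.* The weights cancel along a pass, so its position after $k$ moves has law $\beta\,(\alpha\mathcal K^k)(dp)h(p)$. The output therefore has law $\beta\sum_k\alpha\mathcal K^k\mathcal O=\beta\nu$. By (2.4), the pass ends with probability at least $\sigma_0$ at each position. ∎

We measure cost in *function evaluations*, in the spirit of [6]. These are arithmetic operations, comparisons, integer parts, exponentials, logarithms and uniform draws. For $X=A,S$ with density $f$, they also include:

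- a draw of $X$, or a draw from the density proportional to $xf(x)I(x>L)$;
- an evaluation of $f$, of $E[X;X>L]$, or of $E[e^{sX};X\le L]$ at a complex $s$.

**Theorem 2.** *Under the assumptions above, $\pi$ can be sampled exactly with at most $KL^Cc\gamma$ function evaluations in expectation. In particular, the following bounds hold for all $c\ge1$ and $\rho\in[1/2,1)$.*

*(a) If $A$ and $S$ have a finite exponential moment, the expected cost is at most*
$$K\,c\,\min\Big\{c,\frac1{1-\rho}\Big\}\Big(1+\log\frac c{1-\rho}\Big)^{C}.$$

*(b) If $A$ and $S$ have finite moments of order $p\ge C$, the expected cost is at most*
$$K_p\,c\,\min\Big\{c,\frac1{1-\rho}\Big\}\Big(\frac c{1-\rho}\Big)^{C/p}.$$

The algorithm uses finitely many tuning constants, which depend on the two laws but not on $c$ or $\rho$. The proof is completed in Section 4.4.

## 3 Sampling many customers at once

### 3.1 Two sampling tools

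**Lemma 3.**

*(a) Let $\Lambda_1,\dots,\Lambda_q$ be likelihood ratios with respect to $P$. Suppose that we can evaluate each $\Lambda_i$ and sample from $\Lambda_iP$. If we can evaluate $g$, and $0\le g\le\sum_iw_i\Lambda_i$ for known weights $w_i>0$, then we can sample $gP/\sum_iw_i$.*

*(b) Suppose that we can sample $\mu$, and that $a|\mu|\le1-\sigma$ for known $a>1$ and $\sigma>0$. Then we can sample $a\mu$ with $O(a/\sigma)$ calls on average.*

*Proof.* (a) Choose $i$ with probability proportional to $w_i$, draw from $\Lambda_iP$, and accept with probability $g/\sum_jw_j\Lambda_j$.

(b) Huber [12] showed that a coin of unknown bias $u$, with $au\le1-\sigma$, can be turned into a coin of bias $au$ using at most $9.5a/\sigma$ flips on average. Apply this to the indicator that the routine for $\mu$ succeeds. On heads, call the routine until it succeeds. This adds $a|\mu|\cdot|\mu|^{-1}=a$ calls on average. ∎

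### 3.2 Sampling the sum of a good piece

A *piece* is a list $X_1,\dots,X_k$ of independent copies of $X=A$ or $X=S$, with $k$ polynomial. Let $Y_j$ be its partial sums. The piece is *good* if

1. $X_i\le L$ for all $i$;
2. $|Y_k-k|\le L^2\sqrt k$;
3. $|Y_j-j|\le L^6\sqrt k$ for all $j<k$.

With $\vartheta=1/(L\sqrt k)$, we attach to the piece the likelihood ratios
$$\Lambda_j^0=\frac{X_jI(X_j>L)}{E[X;X>L]},\qquad \Lambda_j^\pm=\prod_{i\le j}\frac{e^{\pm\vartheta X_i}I(X_i\le L)}{E[e^{\pm\vartheta X};X\le L]},\qquad j\le k.\tag{3.1}$$
We omit $\Lambda^0_j$ if $P(X>L)=0$. The tilted laws are sampled by rejection, since $\vartheta L\le1$.

By (2.1), $X_jI(X_j>L)\le\delta\Lambda_j^0$. Next apply Hoeffding's lemma to $X\wedge L$, whose mean lies in $[1-\delta,1]$. It gives
$$\max(\Lambda_j^+,\Lambda_j^-)\ge e^{r/L-1}\quad\text{if }X_1,\dots,X_j\le L\text{ and }|Y_j-j|>r\sqrt k.\tag{3.2}$$
So on a piece that is not good, the ratios (3.1) sum to at least $1/\delta$. That event has probability at most $3k\delta$, and Lemma 3(a) applies to its indicator.

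Call the input of a polynomial number of customers *typical* if every run of consecutive $A$'s, and every run of consecutive $S$'s, is a good piece. This fails with probability at most $KQ^C\delta$. For typical input, the sum of $\xi$ over any $k$ consecutive customers lies in
$$\big[-2\varepsilon k-3L^2\sqrt k,\ -\varepsilon k+3L^2\sqrt k\,\big].\tag{3.3}$$

**Proposition 4.** *The measure $P(Y_k\in\cdot\,,\ \text{the piece is good})$ can be sampled at expected cost $KL^C$.*

*Proof.* If $k<L^{12}$, simulate the piece directly. Assume now that $k\ge L^{12}$.

With probability $3k\delta$, run Lemma 3(a) for the event that the piece is not good, and fail if it returns a piece. This produces failure with exactly the right probability, at negligible expected cost. It remains to draw $Y_k$ given that the piece is good.

Let $f_L=fI_{[0,L]}$ and $g=f_L^{*k}$. On the window $\mathcal W=\{y:|y-k|\le L^2\sqrt k\}$, the target density is proportional to
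$$g_0(y)=E[f_L(y-Y_{k-1});\ X_1,\dots,X_{k-1}\le L,\ \text{condition 3 holds}].$$

*A lower bound on $g$.* The law of $X$ contains, with some weight $p>0$, a uniform law on a fixed interval. So $Y_k=Y'+U_m$. Here $m$ is binomial, $U_m$ is a sum of $m$ centered uniforms, and $Y'$ collects the other summands and the midpoints.

With probability at least $1/2$, we have $m\ge pk/2$, $|Y'-k|\le K\sqrt k$, and the other summands are at most $L$. The density of $U_m$ is symmetric and unimodal, so its value at $u$ is at least $P(U_m\ge|u|)/(Km)$.

Split $U_m$ into $\lceil KL^4\rceil$ nearly equal groups. Each exceeds its standard deviation with probability at least $\kappa$. Hence $P(U_m\ge2L^2\sqrt k)\ge e^{-KL^4}$, and so
$$g(y)\ge e^{-KL^4}\qquad(y\in\mathcal W).\tag{3.4}$$

*An expansion of $g_0$.* Put $\ell=4L^6\sqrt k$, $\omega_j=2\pi j/\ell$ and $\varphi(\omega)=E[e^{i\omega X};X\le L]$. Let $\tilde f$ be the periodization of $f_L$ with period $\ell$. If $y\in\mathcal W$ and condition 3 holds, then $\tilde f(y-Y_{k-1})=f_L(y-Y_{k-1})$. The Fourier series of the periodization of $g$ therefore gives
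$$g_0(y)=\frac1\ell\sum_{j\in\mathbb Z}\varphi(\omega_j)^ke^{-i\omega_jy}-E[\tilde f(y-Y_{k-1});\ X_1,\dots,X_{k-1}\le L,\ \text{condition 3 fails}].\tag{3.5}$$

The uniform component gives $|\varphi(\omega)|\le e^{-\kappa\min(\omega^2,1)}$, and bounded variation gives $|\varphi(\omega)|\le K/|\omega|$. Use the second bound for two of the $k$ factors and the first for the rest. For $|j|>L^9$ this yields
$$|\varphi(\omega_j)|^k\le K\omega_j^{-2}e^{-\kappa L^6}\le j^{-2}e^{-L^5}.$$
In particular the series converges absolutely.

Let $g_1(y)$ be the part of the series in (3.5) with $|j|\le L^9$. We estimate the two remaining contributions without bias.

- For the rest of the series, choose one index $j>L^9$ with probability proportional to $1/(j(j+1))$. Divide the sum of the terms $\pm j$ by that probability.
- For the expectation, use Lemma 3(a) and (3.2) with $r=L^6$. This gives a coin which, multiplied by $2k(\sup f)e^{1-L^5}$, has the required mean.

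Thus $g_0(y)=g_1(y)+E\zeta$, where $\zeta$ can be generated at polynomial expected cost and $|\zeta|\le\zeta_0:=e^{-L^5/2}$. We also have $0\le g-g_0\le\zeta_0$. By (3.4),
$$\zeta_0\le g_1\le \bar g-\zeta_0\ \text{ on }\mathcal W,\qquad \bar g:=(2L^9+2)/\ell.$$

*Rejection.* Draw $y$ uniformly on $\mathcal W$ and $U$ uniformly on $[0,\bar g]$. Accept if $U\le g_1(y)+\zeta$. The acceptance probability given $y$ is exactly $g_0(y)/\bar g$, and on average it is at least $\kappa L^{-9}$. We need to generate $\zeta$ only when $|U-g_1(y)|\le\zeta_0$, which has negligible probability. ∎

### 3.3 Sampling a round of customers

Let $x$ be regular, and let $|x|$ and $m$ be polynomial. Suppose that
$$|x|>D(m)+cL,\qquad D(m):=15L^6\sqrt{cm}+10cL^{13}+2\varepsilon m.\tag{3.6}$$
A *round* of $m$ customers from $x$ is generated as follows. Give server $i$ the free time $x_i$, and set $r=m$.

1. While $k=\lfloor r/(10c)\rfloor\ge L^{12}$, draw a piece of $k$ service times, called a *batch*. Give it to the server with the least free time, add its sum to that free time, and reduce $r$ by $k$.
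2. Draw a final piece of $r$ service times. Give them out one by one, each to the server with the least free time.
3. Draw one piece of $m$ copies of $A$ for the arrivals.

Append $m$ fresh reserve service times to the list received by each server. Every assignment depends only on earlier draws, so the resulting lists are independent and IID. Now run the first-come-first-served queue for $m$ customers, with each server reading its service times from its own list. Its input is IID, and its final state $W_m$ has law $\Pi^m(x,\cdot)$.

The round is *clean* if all the pieces in 1–3 are good.

**Proposition 5.**

*(a) In a clean round no server idles, $W_m$ is regular, and $|V_m-V_0|\le D(m)$. Moreover, $W_m$ is the sorted vector of the free times computed in 1–2, minus $t_m\mathbf 1$.*

*(b) The measure $P(W_m\in\cdot\,,\text{clean})$ can be sampled at expected cost $KL^C\min\{m,c\}$, if the free times are kept in a heap.*

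*(c) Let $0\le H(y)\le KQ^C(1+\|y\|)$ be a function that we can evaluate. For a polynomial $q$, the measure $P(W_m\in dy,\text{not clean})H(y)/(q\delta)$ can be sampled at polynomial expected cost.*

*(d) The law $\Pi^m(x,\cdot)$ can be sampled at expected cost $KL^Cc$.*

*Proof.* (a) Imagine first that all servers work without interruption. We claim that every job given out in 1–2 starts no later than the least final free time. This is clear for the jobs in 2.

Consider a batch of size $k$, given out at free time $u$ with $r\ge10ck$ jobs remaining. Its jobs start by time $u+2k$. Suppose that the least final free time were below $u+2k$. Every later batch or single job would then start in $[u,u+2k)$ and last at most $2k$. The later work would total at most $4ck$. But all later pieces are good and have at least $L^{12}$ entries, so this work is at least $(r-k)/2>4ck$. This proves the claim.

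Consequently, as long as no server idles, the first-come-first-served queue uses exactly the jobs given out in 1–2.

Each batch reduces $r$ by a factor of at least $1-1/(20c)$. There are thus at most $KcL$ batches, and the square roots of their sizes sum to at most $13\sqrt{cm}$. The final piece has fewer than $10cL^{12}$ entries. The first $j$ customers use an initial segment of each batch and a subset of the final piece. Together with the goodness of the arrival piece, this gives $|Z_j|\le D(m)$.

By (3.6), $V_0+Z_j>cL$. A regular vector with sum above $cL$ has positive coordinates. By induction on $j$, no server idles, and (a) follows.

(b) The sizes of the pieces are deterministic. By (a), we need only the sums of the batches, the sum of the arrival piece, and the entries of the final piece. Use Proposition 4 for the sums and simulate the final piece directly.

(c) Use the ratios (3.1) for all pieces, and the ratios $\Lambda^0$ for the reserves. If the round is not clean, their sum is at least $1/\delta$. Also $\|W_m\|\le|x|+mL+\sum S\,I(S>L)$, where the sum runs over all generated service times. Hence $H(W_m)I(\text{not clean})\le KQ^C\delta\sum\Lambda$, and Lemma 3(a) applies.

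(d) Run (b). If it fails, repeat (c) with $H=1$ until it succeeds. If $u$ is the failure probability, the expected number of extra calls is $u\cdot q\delta/u=q\delta$, so their expected cost is negligible. ∎

## 4 From rounds to $\pi$: implementation of Procedure 1

### 4.1 Attempts

An attempt is *clean* if its $N$ service times form a good piece, and so do its $N$ copies of $A$. Proposition 5(c) holds for attempts with the same proof.

**Proposition 6.** *There are $N\le KL^Cc\gamma$ and a constant $\kappa_1>0$ such that an attempt succeeds with probability at least $\kappa_1$. Moreover, from any low state, the total idle time during an attempt is at least $c$ with probability at least $\kappa_1$.*

*Proof.* See Appendix B. ∎

Put
$$v=cz+4L^6\sqrt N+\varepsilon N\le KL^Cc.$$
By (2.3), a clean attempt from a regular low state ends at a regular state with total workload at most $v$. In particular $\alpha$ is carried by such states.

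### 4.2 Implementing Step 2 in slow mode

Slow mode handles rare events at polynomial cost. Once entered, it lasts until the cycle ends. Put $y_1=Kc/\varepsilon$. A slow step from $x$ is of one of two kinds.

- **(S1)** If $\|x\|>y_1$, run $\lfloor\|x\|/(4\varepsilon)\rfloor$ customers.
- **(S2)** If $\|x\|\le y_1$, run customers one at a time, and run an attempt whenever the state is low. Stop at a success, or at the end of the first block that brings the count to $n_2$ or more.

The weight in slow mode is $H(x)=H_1(\|x\|+y_1)$.

**Lemma 7.** *There are polynomial $n_2$ and $H_1$ such that (2.4) holds in slow mode with $\sigma_0=\kappa/c$. Step 2 can be implemented in slow mode, and the expected remaining cost of a pass from $x$ is at most $KQ^C(1+\|x\|)$.*

*Proof.* Taking positive parts reduces the Euclidean norm, and $W_j(1)\le V_j/c$. Expanding the square in (1.1) therefore gives
$$E\|W_{j+1}\|^2\le E\|W_j\|^2-\frac{2\varepsilon}cEV_j+K.$$
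During (S1), (2.2) gives $EV_j\ge\|x\|-2\varepsilon j\ge\|x\|/2$. If the constant in $y_1$ is large, the final state $y$ satisfies
$$E\|y\|^2\le(1-\kappa/c)\|x\|^2.\tag{4.1}$$

Consider (S2) with typical input. By (2.3) and (3.3), $V_j\le|x|+cL+KL^4/\varepsilon$ throughout. By (2.2) and (3.3), there is a polynomial $n'$ such that every run of $n'$ customers contains an index $j$ with $W_j(1)=0$. Enlarge $n'$ so that $t_{n'}\ge y_1$. For such an index $j\ge n'$ we have $\max W_j\le L$, so the state is low.

Thus $n_2=\lceil KL\rceil(n'+N)$ leaves room for enough attempts that, by Proposition 6, the step ends without success with probability at most $KQ^C\delta$. By the Cauchy–Schwarz inequality,
$$E[\|y\|^2+y_1^2;\ \text{no success}]\ \text{ is negligible.}\tag{4.2}$$

Jensen's inequality, (4.1) and (4.2) give $\mathcal KH\le(1-\kappa/c)H$. They also give $\mathcal KH^*\le(1-\kappa/c)H^*$ for $H^*(x)=\|x\|^2+y_1^2$. A step has at most $n\le KQ^C(1+\|x\|)$ customers, so a large polynomial $H_1$ yields (2.4).

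To implement Step 2, note that
$$H(y)\le H_1\Big(|x|+y_1+nL+\sum_{j<n}S_jI(S_j>L)\Big).$$
Apply Lemma 3(a) with the constant ratio $1$ and the ratios $\Lambda^0_j$. It samples $\mathcal K(x,dy)H(y)/w$ for a known $w\le KQ^CH(x)$. Running the step up to a uniformly chosen index samples $\mathcal O(x,\cdot)/n$. Mix the two routines and apply Lemma 3(b). This implements Step 2 at expected cost $KQ^C(1+\|x\|)$.

After $k$ further moves, the pass has law $\mathcal K^k(x,dy)H(y)/H(x)$. Its expected remaining cost is therefore at most
$$KQ^C\sum_k\mathcal K^kH^*(x)/H(x)\le KQ^C(1+\|x\|).\qquad∎$$

### 4.3 Implementing Step 2 in fast mode

Put
$$b=\max\{v,1/\varepsilon\},\qquad\theta=\kappa_0/b,\qquad\eta=1/L,$$
where $\kappa_0\in(0,1)$ is a small constant. Fast positions are regular states $x$ with $V=|x|\le L/\theta$. A fast step from $x$ is of one of two kinds.

- **(F1)** If $x$ is low, run one attempt.
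- **(F2)** Otherwise put $s=\min\{V,b\}$, $m=\lfloor\min\{s^2,s/\varepsilon\}/(cL^{16})\rfloor$ and $n=cm$. Run $c$ rounds of $m$ customers. Stop early after any round that is not clean, or that leaves the total workload more than $s/4$ away from $V$.

The next position is slow if the last block was not clean, or if the new total workload $V'$ exceeds $L/\theta$. Otherwise it is fast.

In (F2) we have $s\ge cz/2$, so $m\ge1$ and $D(m)\le s/8$. Every round that is started satisfies (3.6). If all rounds are clean, then $|V'-V|\le s/2$.

The weight in fast mode is
$$h(x)=M\psi(V),\qquad\psi(V)=V^{1-\eta}+ae^{\theta V},\qquad M=K/\varepsilon,\quad a=Kv.$$
The concave term makes the weight decrease on average, even when the drift is very small. The exponential term pays for entering slow mode at high levels. Indeed, if a clean step ends with $V'>L/\theta$, then $H$ is polynomial at the new state while $M\psi(V')\ge e^L$. So the new weight is at most $M\psi(V')$ after every clean step.

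Write $\mathcal K=\mathcal K_0+\mathcal K_1$, according to whether all blocks of the step are clean or not.

**Lemma 8.** *There is $\sigma=\kappa L^{-C}$ such that $\mathcal K_0h+|\mathcal O|\le(1-\sigma)h$ at every fast position.*

*Proof.* In (F1), Proposition 6 gives
$$\mathcal K_0h\le M(1-\kappa_1)(v+ae^{\kappa_0})\le Ma(1-\kappa_1/2),$$
if $\kappa_0$ is small and $a/v$ is large. Also $|\mathcal O|=N\le v/\varepsilon\le\kappa_1Ma/4$. Since $h\ge Ma$, this settles (F1).

In (F2), put $Y=V'-V$. Extend the input to $n$ customers if the step stops early. By (3.3), typical input does not trigger the stop at distance $s/4$. Hence, outside an event of probability at most $KQ^C\delta$, the step is clean and $Y=Z_n$. By Cauchy–Schwarz, the first two moments of $YI(\text{clean})$ differ negligibly from those of $Z_n$. These satisfy
$$EZ_n\le-\varepsilon n,\qquad\kappa n\le EZ_n^2\le Kn+4\varepsilon^2n^2.$$
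Since $1/b\le\varepsilon$ and $\varepsilon n\le b$, we have $\theta EZ_n^2\le\varepsilon n/2$ for small $\kappa_0$.

For $|u|\le1/2$ we have $(1+u)^{1-\eta}\le1+(1-\eta)u-\eta u^2/10$ and $e^u\le1+u+u^2$. Apply these with $u=Y/V$ and $u=\theta Y$. Up to a negligible multiple of $\psi(V)$, we get
$$E[\psi(V');\text{clean}]\le\psi(V)-\Gamma,\qquad\Gamma=\kappa V^{1-\eta}\Big(\frac{\eta n}{V^2}+\frac{\varepsilon n}V\Big)+\frac12ae^{\theta V}\theta\varepsilon n.$$
Since $V\le e^L$, we have $V^\eta\le e$. So $M\Gamma\ge4n\geq 4|\mathcal O|$ if the constant in $M$ is large.

It remains to show that $\Gamma\ge\kappa L^{-C}\psi(V)$.

- If $V\le b$, then $n/V^2+\varepsilon n/V\ge L^{-16}/2$. Also $\psi(V)\le KL^CV^{1-\eta}$, because $a\le KL^Cc$ and $V\ge c$.
- If $b<V\le L/\theta$, then $\varepsilon n\ge bL^{-16}/2$. So both $\varepsilon n/V$ and $\theta\varepsilon n$ are at least $\kappa L^{-17}$.

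In each case the bound follows. ∎

We now construct the two routines used at a fast position $x$.

*The clean routine.* Let $\mu_x$ consist of the moves $\mathcal K_0(x,dy)h(y)$ and the outputs $\mathcal O(x,dw)$.

For the moves, simulate the step, using Proposition 5(b) in case (F2). Fail if it is not clean or if it ends the cycle. Otherwise accept the new position $y$ with probability $h(y)/(Kh(x))$. This is at most one, because $\psi(V')\le K\psi(V)$.

For the outputs in (F2), choose a round uniformly among the $c$ rounds, and simulate the step up to its start. Fail if the step has already ended. Otherwise choose $j<m$ uniformly, advance $j$ customers using Proposition 5(d), and accept with probability $n/(Kh(x))$. In (F1), simulate a uniform number $j<N$ of customers and accept with probability $N/(Kh(x))$.

A fair mixture of the two samples $\mu_x/(2Kh(x))$. Each call costs at most $KL^Cc\gamma$ on average. Indeed, (F2) costs at most $KL^C\min\{n,c^2\}+KL^Cc$, and $n\le b/\varepsilon\le KL^Cc/\varepsilon$ when $\gamma=1/\varepsilon$.

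By Lemmas 8 and 3(b), we can sample $\mu_x/((1-\delta^{1/2})h(x))$ at expected cost $KL^Cc\gamma$.

*The rare routine.* In (F2), choose a round uniformly, simulate clean rounds up to its start, and apply Proposition 5(c) to it. In (F1), apply Proposition 5(c) to the attempt. For a polynomial $q$, this samples $\mathcal K_1(x,dy)H(y)/(q\delta)$. After thinning, it samples
$$\mathcal K_1(x,dy)H(y)/(\delta^{1/2}h(x))$$
at polynomial expected cost. In particular $\mathcal K_1h\le\delta^{1/2}h$, so (2.4) holds in fast mode with $\sigma_0=\sigma/2$.

### 4.4 The algorithm and proof of Theorem 2

> **Algorithm 1.** Repeat the following pass until there is an output.
>
> 1. Run an attempt from the empty state. If it succeeds and ends at $x$, accept the fast position $x$ with probability $h(x)/(4Ma)$. Otherwise end the pass.
> 2. At a fast position, call the rare routine with probability $\delta^{1/2}$, and the clean routine otherwise. At a slow position, call the routine of Lemma 7.
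> 3. If the routine returns a move, return to 2 with the new position. If it returns an output, stop. If it fails, end the pass.

*Proof of Theorem 2.* On the support of $\alpha$ we have $h\le4Ma$. So line 1 implements Step 1 with $\beta=P(\text{success})/(4Ma)\ge\kappa\varepsilon/(L^Cc)$. Lines 2 and 3 implement Step 2. By Proposition 1, the output has law $\pi$.

*The number of passes.* The variables $V_0$ and $V_\tau$ are bounded and have the same law. Wald's identity, applied block by block to (2.2), gives
$$EJ_\tau=(\rho^{-1}-1)E\tau\le2\varepsilon|\nu|.$$
Every cycle contains an attempt, so $EJ_\tau\ge\kappa_1c$ by Proposition 6. Therefore $\beta|\nu|\ge\kappa L^{-C}$.

*The cost of a pass.* A pass visits at most $2/\sigma$ fast positions on average. Each of them, and line 1, costs at most $KL^Cc\gamma$ on average.

There are two ways to enter slow mode from a fast position $x$. By Lemma 7, entry through $\mathcal K_1$ contributes at most
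$$KQ^CE[1+\|y\|^2;\ \text{not clean}]$$
to the expected cost, and this is negligible by Cauchy–Schwarz. Entry through a level above $L/\theta$ requires $V\ge L/\theta-b$, and hence $h(x)\ge e^{L-1}$. It has probability at most $KQ^Ce^{-L}$ and leads to a state of polynomial size. Its contribution is negligible too.

Wald's identity over the passes now gives the bound $KL^Cc\gamma$.

Under (a), condition (2.1) holds with $L=\lceil K\log(c/\varepsilon)\rceil$. Under (b), with $p\ge2B+2$, it holds with $L=\lceil K_p(c/\varepsilon)^{2B/p}\rceil$. ∎

## 5 Additional considerations

### 5.1 Comparison with the relaxation time

**Proposition 9.** *There is $\kappa>0$ with the following property. If $\varepsilon\le\kappa$ and $n\le\kappa\varepsilon^{-2}$, then for every $c$ and $x$ the total variation distance between $\Pi^n(x,\cdot)$ and $\pi$ exceeds $1/4$.*

*Proof.* Let $m=\lfloor u\varepsilon^{-2}\rfloor$. The mean of $Z_m$ is at least $-2\sqrt{um}$, and its variance is at least $m\operatorname{Var}S$. By the Berry–Esseen theorem, $P(Z_m>\sqrt{um})\ge0.45$ if the constant $u$ is small and $m$ is large.

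Let $F$ be an interval of length $\sqrt{um}$, and let $p$ be the stationary probability that the total workload lies in $F$. In stationarity $V_m\ge V_0+Z_m$, with $Z_m$ independent of $V_0$. Hence $1-p\ge0.45p$, so $p<0.69$.

The recursion (1.1) is nonexpansive in the $\ell^1$ norm. So $|\Phi_n(x)|$ is $1$-Lipschitz in each $S_k$ and $2$-Lipschitz in each $A_k$. By the Efron–Stein inequality, its variance is at most $Kn$. If $n\le\kappa\varepsilon^{-2}$, it therefore lies in one such interval $F$ with probability at least $0.99$. ∎

Suppose that a CFTP scheme based on (1.1) detects coalescence within the last $n$ customers with probability at least $3/4$. Then the queue started empty $n$ customers ago agrees with the stationary queue with that probability. Proposition 9 forces $n>\kappa\varepsilon^{-2}$. For fixed $c$ and light tails, Algorithm 1 needs only a power of $\log(1/\varepsilon)$ operations.

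### 5.2 Scope of the result

Theorem 2 is a complexity result. We have not optimized the powers of $L$, made the tuning constants numerical, or tested the algorithm. Our assumptions are also stronger than those under which [3] and [6] obtain a finite expected running time. We need densities, more moments, and exact values of truncated transforms at complex arguments.

## 6 Conclusions

The stationary $GI/GI/c$ queue can be sampled exactly in time polynomial in $c$ and $\log(1/(1-\rho))$ when the input is light-tailed. The relaxation time is therefore not a lower bound on the cost of exact simulation. It remains open whether the worst-case factor $c^2$ can be reduced to $c$, and whether a similar bound holds without densities.

## APPENDIX

Label the servers, and assign each customer to the server with the least workload, breaking ties by label. A server *survives* a range of indices if its workload is positive at every arrival in that range.

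## A A bound on the busy period of one server

**Lemma 10.** *There is $n_1\le KL^2c\gamma$ such that, if $\max W_0\le L$, each server survives $[0,n_1]$ with probability at most $1-\kappa L^{-C}$.*

*Proof.* **Step 1: removing the server.** Let $c\ge2$, and fix a server $i$ with initial workload $x_i$. Let the customers carry IID service times $\hat S_k$. Server $i$ ignores these and uses its own independent IID sequence $S'_1,S'_2,\dots$. This does not change the law of the queue.

Consider a *comparison queue* formed by the other $c-1$ servers, which serves every customer with the times $\hat S_k$. In the true queue these servers see the same input, with some service times replaced by zero. Their sorted workloads are therefore at most those of the comparison queue. Let $\mathcal I$ be the interior of the set of times at which the comparison queue has an idle server. This set is independent of $(S'_j)$.

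Suppose that server $i$ survives $[0,n]$. At each point $x_i+S'_1+\dots+S'_j\le t_n$ it then starts a customer who has been waiting. All other servers are busy just before that point. So none of these points lies in $\mathcal I$.

Let $U$ be the renewal measure of $S$. Since $S$ has a density, Stone's decomposition [1, Theorem VII.1.1] writes $U$ as a finite measure plus a measure with a bounded density tending to $1$. Hence there is $r_0$ such that every set $F\subset[r_0-1,\infty)$ of Lebesgue measure one satisfies $U(F)\ge1/2$ and $\sup_uU(F-u)\le K$. By the strong Markov property, the renewal process hits $F$ with probability at least $1/(2K)$. Consequently,
$$P(i\text{ survives }[0,n]\mid A,\hat S)\le1-\kappa\quad\text{whenever }\operatorname{Leb}(\mathcal I\cap[x_i,t_n])\ge r_0.\tag{A.1}$$
The condition in (A.1) holds if the comparison queue accumulates idle time $r_0c$ during $[x_i,t_n]$.

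**Step 2: the case $c\varepsilon\ge2$.** Here $\gamma=1/\varepsilon$. Take $n_1=\lceil KcL/\varepsilon\rceil$. The variables $(c-1)T_k-\hat S_k$ have mean at least $\varepsilon/2$ and bounded variance. By Chebyshev's inequality, their sum over $k<n_1$ exceeds $3cL$ with probability at least $1/2$.

On that event the comparison queue accumulates idle time at least $2cL$, of which at most $cL$ precedes time $L$. Since $x_i\le L$ and $L\ge r_0$, (A.1) applies.

From now on $c\varepsilon<2$, so $\gamma\ge c/2$.

**Step 3: the work in service.** Let $u_m$ be the time at which customer $m$ starts service. Let $R_m$ be the remaining work of customers $0,\dots,m-1$ at that time. We claim that, for any initial state and any arrival times,
$$R_m\le Kc+Y_m,\qquad EY_m^4\le Kc^2.\tag{A.2}$$

The customers strictly between $m-j$ and $m$ start during $[u_{m-j},u_m]$, and at most $c$ of them are unfinished at $u_m$. Hence
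$$c(u_m-u_{m-j})\ge\sum_{l=1}^{j-1}(S_{m-l}\wedge1)-c\ge gj/2-\Xi-c.$$
Here $g=E(S\wedge1)$, and $\Xi=\max_{1\le j\le m}\big(gj/2-\sum_{l=1}^{j-1}S_{m-l}\wedge1\big)$ has an exponential tail, uniformly in $m$. At most $c$ customers contribute to $R_m$, so
$$R_m\le c+\Xi+\sum_{j=1}^m\big(S_{m-j}-gj/(2c)\big)^+.$$
The terms of the last sum are independent. Their first, second and fourth moments each sum to at most $Kc$, because $ES^5<\infty$. Centering the sum proves (A.2).

**Step 4: halving the workload.** There are a constant $K_0$ and an absolute constant $p_0>0$ with the following property. If $V_0\le y$, $y\ge K_0c$ and $n=\lceil y^2/\operatorname{Var}(S-A)\rceil$, then $P(V_n\le y/2)\ge p_0$.

To see this, use $\xi\le S-A$ and Donsker's theorem. For large $K_0$, with probability bounded below by an absolute constant,
$$Z_n-Z_m\le y/4\ \text{ for all }m\le n,\qquad Z_n-Z_m\le-y\ \text{ for all }m\le n/2.$$
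By (A.2), $P(\max_{m\le n}R_m>y/4)\le K(c/y)^2$. Also $t_{\lfloor n/2\rfloor}\ge y$ with probability tending to one as $K_0\to\infty$. So for large $K_0$, all these favorable events hold together with probability at least $p_0$.

If $W_m(1)=0$, then $V_m\le R_m+yI(t_m<y)$. Now (2.3) gives $V_n\le y/2$.

Start from $V_0\le cL$ and apply this $\lceil\log_2L\rceil$ times. With probability at least $\kappa L^{-C}$, the total workload falls to $K_0c$ or below within $Kc^2L^2$ customers. It remains to show that, from $V_0\le K_0c$, server $i$ empties within $Kc^2$ customers with probability at least $\kappa$.

**Step 5: large $c$.** Let $c\ge c_0$, a large constant, and put $m=\lceil2K_0c^2\rceil$. The workload increments of the comparison queue, apart from idleness, are at most $\hat S_k-(1-1/c)A_k$. These bounds have mean $1/c$ and bounded variance.

Apply (2.3) and (A.2) to the comparison queue, together with Kolmogorov's inequality. With probability at least $1/2$, we have $t_m\ge K_0c\ge x_i$, and the comparison queue has total workload at most $K_1c$ at arrival $m$, for a constant $K_1$.

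By the central limit theorem, the sum of $(1-1/c)A_k-\hat S_k$ over the next $c^2$ customers exceeds $(K_1+r_0)c$ with probability at least $\kappa$. The comparison queue then accumulates idle time $r_0c$ after $t_m$, and (A.1) applies.

**Step 6: small $c$.** Let $c<c_0$ and $y=K_0c_0$. Choose $s_0<1$ with $P(S\le s_0)>0$. With probability at least $\kappa$, any fixed number of customers all have $S_k\le s_0$ and $A_k\ge1$.

The queue is then dominated by the deterministic queue with initial state $y\mathbf 1$, service times $s_0$ and spacing $1/c$. In that queue all workloads stay below $y+1$, and nobody waits after the first $c\lceil y/(1-s_0)\rceil+c$ customers. A customer who does not wait never joins a server with positive workload. So server $i$ empties within a further $\lceil c(y+2)\rceil$ customers. ∎

## B Proof of Proposition 6

Let $n=\lceil L^{C_1}c\gamma\rceil$, where $C_1$ is a large absolute constant, and let $N=3n$. Put $\Delta=(\sqrt n+\varepsilon n/2)/2$, so that $\Delta\ge L^{C_1/2}c/4$.

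**A favorable event.** Split the $N$ customers into three windows of length $n$. Let $G$ be the event that the input is typical and that, in each window:

- the sum of $S_k-A_k$ is at most $-\sqrt n$;
- the sum of $S_k-A_k$ over every final segment is at most $\sqrt n/2$.

By Donsker's theorem, $P(G)\ge\kappa$. On $G$ the attempt is clean, and the sum of the $A_k$ over each window is at least $n/2$. Hence $Z$ falls by at least $2\Delta$ over each window, and ends the window within $\Delta$ of its running minimum. That minimum falls by at least $\Delta$ in each window.

By (2.2), from any low state we have $J_N\ge6\Delta-cz\ge c$ on $G$. This proves the second assertion.

**Servers rarely survive a window.** Start the queue from $uz\mathbf 1$, where $u\in[0,1]$. On $G$ it stays regular, and (2.3) gives
$$V_k\le cz+Z_k-\min_{j\le k}Z_j.\tag{B.1}$$

Within a window, start a *trial* of $n_1$ customers whenever $\max W\le L$ and no trial is in progress. On $G$, the condition $W_k(1)=0$ implies $\max W_k\le L$. By (2.2) and (B.1), the running minimum of $Z$ therefore falls by at most $cz+2L$ while we wait for the next trial. By (3.3), it falls by at most $KL^Cc$ during a trial.

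So on $G$ each window contains at least $\kappa L^{C_1/2-C}$ complete trials. Apply Lemma 10 and the strong Markov property at the start of each trial. If $C_1$ is large, then for each $u$, each server and each window,
$$P(G,\ \text{the server survives the window})\le e^{-L}\le\delta^2.\tag{B.2}$$

**The two extreme queues become close.** Let $W^-$ and $W^+$ start from $0$ and $z\mathbf 1$. Fix the input. The function $u\mapsto|\Phi_n(uz\mathbf 1)|$ is continuous and piecewise affine, and the assignment of customers to servers is locally constant off a finite set of values of $u$.

Off that set, the final workload of a server has derivative $z$ if the server survives $[0,n]$. The derivative is zero otherwise, because it is lost the first time the workload vanishes. Thus
$$|W_n^+|-|W_n^-|=z\int_0^1\#\{\text{servers surviving }[0,n]\text{ from }uz\mathbf 1\}\,du.\tag{B.3}$$
By (B.2) and Markov's inequality, we have
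$$W_n^-\le W_n^+\le W_n^-+\delta\mathbf 1\tag{B.4}$$
on $G$, except on an event of probability at most $cz\delta$.

**They then coincide.** Say that $W^-$ has a *near tie* if the departure time of one of its first $N$ customers lies within $\delta$ of another such departure time, or of one of $t_0,\dots,t_N$. Each $S_k$ has a bounded density, and is independent of the arrival times and of the start times and departure times determined by earlier customers. So a near tie has probability at most $KN^2\delta$.

Suppose that $G$ and (B.4) hold, that there is no near tie, and that $W_N^+\ne W_N^-$. Apply the argument for (B.3) from index $n$, along the segment joining $W_n^-$ to $W_n^+$. For some intermediate queue, some server survives $[n,N]$.

By (B.1), $\max W_n^+\le z+L+\Delta/c\le n/(2c)\le t_{2n}-t_n$. That server therefore takes customers $k_1<\dots<k_r$ with the following properties:

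- $n\le k_1<2n$;
- each $k_{j+1}$ starts service at the departure time of $k_j$;
- $k_r$ departs after $t_N$.

By (B.4), the start and departure times of these customers in $W^-$ are earlier by at most $\delta$. So in $W^-$, customer $k_{j+1}$ starts within $\delta$ of the departure of $k_j$. Every start time in $W^-$ is either the customer's arrival time or the departure time of the previous customer at the same server.

Since there is no near tie, $k_{j+1}$ waits in $W^-$ and directly follows $k_j$ at the same server. For the same reason, $k_r$ departs after $t_N$ in $W^-$. Hence a server of $W^-$ survives $[2n,N]$. By (B.2), this happens on $G$ with probability at most $c\delta^2$.

The attempt therefore succeeds with probability at least $P(G)-cz\delta-KN^2\delta-c\delta^2\ge\kappa_1$. ∎

## References

1. S. Asmussen. *Applied Probability and Queues*, 2nd ed. Springer, 2003.
2. S. Asmussen, P. W. Glynn and H. Thorisson. Stationarity detection in the initial transient problem. *ACM Trans. Model. Comput. Simul.* 2, 1992.
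3. J. Blanchet, J. Dong and Y. Pei. Perfect sampling of GI/GI/c queues. *Queueing Systems* 90, 2018.
4. J. Blanchet and P. W. Glynn. Efficient rare-event simulation for the maximum of heavy-tailed random walks. *Ann. Appl. Probab.* 18, 2008.
5. J. Blanchet, Y. Pei and K. Sigman. Exact sampling for some multi-dimensional queueing models with renewal input. *Adv. Appl. Probab.* 51, 2019.
6. J. Blanchet and A. Wallwater. Exact sampling of stationary and time-reversed queues. *ACM Trans. Model. Comput. Simul.* 25, 2015.
7. S. B. Connor and W. S. Kendall. Perfect simulation of M/G/c queues. *Adv. Appl. Probab.* 47, 2015.
8. L. Devroye. Generating sums in constant average time. *Proc. Winter Simulation Conference*, 1988.
9. K. B. Ensor and P. W. Glynn. Simulating the maximum of a random walk. *J. Statist. Plann. Inference* 85, 2000.
10. J. M. Flegal and R. Herbei. Exact sampling for intractable probability distributions via a Bernoulli factory. *Electron. J. Stat.* 6, 2012.
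11. P. Glasserman. *Gradient Estimation via Perturbation Analysis*. Kluwer, 1991.
12. M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combin. Probab. Comput.* 25, 2016.
13. W. S. Kendall. Perfect simulation for the area-interaction point process. In *Probability Towards 2000*. Springer, 1998.
14. J. Kiefer and J. Wolfowitz. On the theory of queues with many servers. *Trans. Amer. Math. Soc.* 78, 1955.
15. A. Lee, A. Doucet and K. Łatuszyński. Perfect simulation using atomic regeneration with application to Sequential Monte Carlo. arXiv:1407.5770, 2014.
16. J. G. Propp and D. B. Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* 9, 1996.
17. K. Sigman. Exact simulation of the stationary distribution of the FIFO M/G/c queue: the general case for $\rho<c$. *Queueing Systems* 70, 2012.
18. D. B. Wilson. How to couple from the past using a read-once source of randomness. *Random Structures Algorithms* 16, 2000.
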